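# Totally geodesic holomorphic foliations, Weinstein bundles and bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe totally geodesic holomorphic foliations on compact Kähler manifolds, with no assumption on their transverse geometry. On the universal cover such a foliation is always a fibre bundle obtained by Weinstein's construction, and the non-compact part of the structure group is induced by global isometries. The structure group is compact when the fundamental group is finite. When the leaves contain no flat complex line we obtain a complete classification. Apart from bundles with compact structure group, the only building blocks are tautological foliations on flag bundles over bounded symmetric domains.

*Keywords:* totally geodesic foliation, Kähler metric, Weinstein construction, invariant cone, flag domain.

## 1. Introduction

A foliation $\mathcal F$ on a Kähler manifold $(Z,g,J)$ is called holomorphic if its leaves are locally the fibres of a holomorphic submersion. If the leaves are also totally geodesic we call it TGH. Nagy and Ornea [NO, Theorem 1.2] described the TGH foliations of compact Kähler manifolds under two further hypotheses: that $\mathcal F$ be conformal, and that its twist class be integral. They found that the universal cover comes from Weinstein's construction of symplectic bundles [We], with structure group $\mathbb S^1$ or $\mathbb R$. Riemannian foliations had been studied in [Na], and homothetic foliations by curves in [CN, Je].

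In this work we drop both hypotheses. Three kinds of examples then appear (see Section 6):

- fibre bundles with an arbitrary compact structure group, such as $\mathbb P(E)\to M$;
- the foliation of $\mathbb P(TX)$ by lifts of complex geodesics, for $X$ a ball quotient, and its analogues for other bounded symmetric domains;
- linear foliations on tori whose direction varies holomorphically with a parameter.

The last two are not Riemannian for any metric, and have no conformal counterpart. We show that these examples account for all possible types of structure group.

Throughout, metrics are only assumed to be $C^\infty$, the manifold $Z$ is connected with universal cover $\widetilde Z$, and $0<\dim\mathcal F<\dim Z$.

### 1.1. Kähler structures of Weinstein type

All leaves of a TGH foliation have the same universal cover $N$. The curvature of the orthogonal distribution spans a Lie algebra $\mathfrak h$ of Killing potentials on $N$, which we call the *curvature algebra* (Section 3). Weinstein bundles are defined in Subsection 2.1. We prove

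**Theorem 1.1.** *Let $\mathcal F$ be a TGH foliation on a compact Kähler manifold $Z$. Then*

(i) *$\widetilde Z=P\times_HN$ is a Weinstein bundle with connected structure group $H$, whose fibres are the lifted leaves;*

(ii) *$\mathfrak h=(\mathfrak z\oplus V)\rtimes(\mathfrak c\oplus\mathfrak s)$, where $\mathfrak z$ is the centre, $[V,V]\subseteq\mathfrak z$, $\mathfrak c$ is compact and $\mathfrak s$ is a sum of non-compact simple algebras of Hermitian type; the group $H$ is compact if and only if $V=\mathfrak s=0$;*

(iii) *on each leaf, every element of $V+\mathfrak s$ is the restriction of a global Killing potential on $\widetilde Z$ whose flow preserves the foliation and that leaf.*

**Corollary 1.2.** *If $\pi_1(Z)$ is finite, or if $\mathcal F$ is conformal, then $\widetilde Z$ is a Weinstein bundle with compact structure group.*

### 1.2. Classification results

Let $A$ be a simply connected simple Lie group of Hermitian type. Choose simple roots for a compact Cartan subalgebra so that exactly one of them, $\alpha_0$, is non-compact, and $\alpha_0$ has coefficient $1$ in the highest root. Let $\Sigma$ be a connected proper subdiagram of the Dynkin diagram containing $\alpha_0$.

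Let $L\subset A$ be the Levi subgroup whose simple roots are those of $\Sigma$ together with all those not adjacent to $\Sigma$. It has a single non-compact simple factor $S$, with diagram $\Sigma$. The flag domain $\mathbb D_\Sigma=A/L$, with the complex structure given by the positive roots, parametrises a family of totally geodesic subdomains of the bounded symmetric domain of $A$. For a product of such domains we write $A,L,S$ for the product groups.

**Theorem 1.3.** *In Theorem 1.1 assume $V=0$. Then*
$$\widetilde Z=A\times_LY,\qquad Y=P_0\times_{U_0}N,$$
*where*

(i) *$A/L$ is a product, possibly empty, of flag domains $\mathbb D_\Sigma$;*

(ii) *$Y$ is a Weinstein bundle with compact structure group $U_0$, and its fibres are the leaves;*

(iii) *$L$ acts on $Y$ by Hamiltonian isometries preserving the fibration, and $S$ preserves each fibre;*

(iv) *$\widetilde Z\to A/L$ is the Weinstein bundle given by the canonical connection on $A\to A/L$.*

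*Conversely, such data define a TGH foliation whenever the form in* (iv) *is positive.*

**Theorem 1.4.** *In Theorem 1.1 assume $V\neq0$. Then*

(i) *every leaf contains a flat complex line, that is, a holomorphic isometric immersion of $\mathbb C$;*

(ii) *the global extensions of the elements of $V$ lie in a nilpotent ideal of the algebra of Killing potentials preserving the foliation;*

(iii) *$\pi_1(Z)$ has an infinite amenable normal subgroup.*

So the classification in Theorem 1.3 applies as soon as one leaf contains no flat complex line, or $\pi_1(Z)$ has no infinite amenable normal subgroup. When $V\ne0$ we do not give a normal form beyond Theorems 1.1 and 1.4. We also do not treat non-holomorphic foliations.

For foliations by curves we obtain a uniformisation statement.

**Corollary 1.5.** *A TGH foliation by curves on a compact Kähler manifold $Z$ is of one of the following types:*

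(i) *$Z$ is locally a Riemannian product;*

(ii) *$Z$ is a Weinstein $\mathbb P^1$-bundle;*

(iii) *the leaves are flat;*

(iv) *$\widetilde Z$ is a holomorphic fibre bundle over the bundle of minimal discs of an irreducible bounded symmetric domain of dimension at least $2$, and $\mathcal F$ is the horizontal lift of the tautological foliation.*

*If $\dim_{\mathbb C}Z=3$ in case* (iv), *then $\widetilde Z=\mathbb P(T\mathbb B^2)$.*

### 1.3. Methods and relations to earlier work

We start from the description of totally geodesic foliations due to Blumenthal–Hebda [BH] and Cairns [Ca]. A Hodge-theoretic argument, modelled on [NO, Theorem 1.1], produces an invariant transverse volume. Positivity of the Kähler form then brings in the Spindler–Neeb theory of invariant cones.

Theorem 1.1 (iii) is in the spirit of Gromov's centraliser theorem [Gr]. For smooth structures that method gives Killing fields only on a dense open set. The main analytic step here is to continue them across its complement, using a holomorphic Wronskian and an argument of Radó type.

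The homogeneous examples are known. Bundles of minimal discs are Mok's characteristic bundles [Mo], and the tautological foliation of $\mathbb P(TX)$ is studied in [KM]. The flat examples are of the kind considered in [Gh, LP].

## 2. Totally geodesic holomorphic foliations

We write $\omega=g(J\cdot,\cdot)$ and $TZ=D_+\oplus D_-$, where $D_+$ is tangent to the leaves and $D_-$ is its orthogonal complement. Vectors in $D_-$ are called horizontal. Put $n=\dim_{\mathbb C}D_+$ and $m=\dim_{\mathbb C}D_-$.

A *Killing potential* is a function $f$ such that the vector field $K_f$ defined by $K_f\lrcorner\,\omega=df$ is Killing. Killing potentials form a finite-dimensional Lie algebra under $[f,f']=\omega(K_f,K_{f'})$. This bracket is the derivative of the action $\mathrm{Ad}_gf=f\circ g^{-1}$. We write $\exp f$ for the time-one flow of $K_f$.

### 2.1. The Weinstein construction

**Definition 2.1.** Let $H$ act on a Kähler manifold $N$ by holomorphic isometries. Let $P\to M$ be a principal $H$-bundle over a complex manifold, with connection $\theta$ and curvature $\Theta$. Let $F$ be a horizontal equivariant $(1,1)$-form on $P$, with values in the Killing potentials of $N$, such that
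$$K_{F(X,Y)}=-\Theta(X,Y)_N,\qquad d^\theta F=0,\qquad F(X,JX)>0\ \text{ for }X\ne0. \tag{2.1}$$
The manifold $P\times_HN$, with complex structure $J_N\oplus J_M$ and $2$-form $\omega_N\oplus F$, is called a *Weinstein bundle*.

The complex structure is integrable because the curvature is of type $(1,1)$. The first two conditions in (2.1) say that the $2$-form is closed. Parallel transport is isometric, so the fibres form a TGH foliation.

If $H$ is compact with momentum map $\mu$, then $F=\omega_M-\langle\mu,\Theta\rangle$ for a closed $(1,1)$-form $\omega_M$. The construction in [NO] is the case $H=\mathbb S^1$.

### 2.2. The bundle of leaves

From now on $Z$ is compact and $\mathcal F$ is TGH. We use the following theorem of [BH]. Let $c$ be a horizontal curve, and let $p_0$ be a Riemannian universal covering of the leaf through $c(0)=p_0(y)$. Then there is a unique family $p_t$ of Riemannian coverings of leaves such that $p_t(y)=c(t)$ and all the curves $t\mapsto p_t(y')$ are horizontal.

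Since $d\omega=0$, this transport preserves $\omega|_{D_+}$, hence also $J|_{D_+}$. So all leaves are covered by the same complete, simply connected Kähler manifold $N$.

Consider the set of holomorphic Riemannian coverings $p$ from $N$ onto a leaf. The map $p\mapsto dp_y$, for a fixed $y$, embeds it in the unitary frame bundle of $D_+$. The image is closed by Arzelà–Ascoli.

Transport along the radii of a small ball $T$ in the local leaf space gives a family $(p_x)_{x\in T}$, which we call a *slice*. We always take it to be defined on a neighbourhood of $\overline T$. The map $(x,y)\mapsto p_x(y)$ from the *tube* $T\times N$ to $Z$ is a local diffeomorphism. Hence the maps $(x,g)\mapsto p_x\circ g$, for $g\in\mathrm{Aut}(N)$, are charts, and the set of coverings is a compact manifold.

Let $\mathcal P$ be a connected component of it. Let $G\subseteq\mathrm{Aut}(N)$ be the stabiliser of $\mathcal P$, with Lie algebra $\mathfrak g$, and let $\hat{\mathfrak g}$ be the algebra of Killing potentials of $N$. Evaluation $\mathcal P\times N\to Z$ is a principal $G$-bundle for the action $(p,y)g=(pg,g^{-1}y)$. In particular $N/G$ is compact.

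A tangent vector to $\mathcal P$ at $p$ is a vector field along $p$. Its $D_+$-component defines an equivariant form $\theta\in\Lambda^1(\mathcal P,\mathfrak g)$. The kernel $W$ of $\theta$ consists of the basic horizontal fields along $p$. It is a complex vector bundle because $\mathcal F$ is holomorphic. For $X,Y\in W_p$ put
$$F(X,Y)(y)=\omega(X_y,Y_y).$$
Evaluating $d\omega=0$ on two basic fields and a vertical one gives the first equation in (2.1), so $F$ takes values in $\hat{\mathfrak g}$. Evaluating on three basic fields gives the second. Thus every tube is a Weinstein bundle.

### 2.3. Symmetries

A *symmetry* is a Killing potential whose Killing field preserves the foliation. Write a function on a tube as $f=(f_x)_{x\in T}$, and let $\nabla$ denote differentiation along horizontal lifts. Then $f$ is a symmetry if and only if $f_x\in\hat{\mathfrak g}$ for all $x$ and
$$\nabla f=X_f\lrcorner\,F \tag{2.2}$$
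for a real holomorphic vector field $X_f$ on $T$. Indeed, (2.2) says that $K_f$ is the sum of the horizontal lift of $X_f$ and of the fields $K_{f_x}$. We have
$$[f,f']_x=[f_x,f'_x]+F(X_f,X_{f'}),\qquad X_{[f,f']}=-[X_f,X_{f'}]. \tag{2.3}$$
The curvature of $\nabla$ is $f\mapsto[f,F]$, so differentiating (2.2) gives
$$\mathcal L^\nabla_{X_f}F=[f,F]. \tag{2.4}$$

**Lemma 2.2.** *The bundle $\mathcal T=T\times(\hat{\mathfrak g}\oplus\mathbb C^m\oplus\mathfrak{gl}_m(\mathbb C))$ has a smooth connection $D$ whose parallel sections are exactly the jets $(f,X_f,dX_f)$ of symmetries.*

*Proof.* Apply $\partial_k$ to the $(i,\bar j)$-component of (2.4) and evaluate at a fixed $y\in N$. The only second derivative which occurs is $\partial_k\partial_iX^l\,F_{l\bar j}(y)$, and the matrix $F_{l\bar j}(y)$ is invertible. So $d(dX_f)$ is a linear function of the jet. Together with (2.2), this defines $D$. ∎

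## 3. The curvature algebra

Let $\mathfrak h\subseteq\hat{\mathfrak g}$ be the span of all values of $F$. It is $G$-invariant, hence an ideal.

Let $C\subset\mathfrak h$ be the closed convex cone generated by the elements $F(X,JX)$. It is $G$-invariant and spans $\mathfrak h$. It contains no line, since it consists of non-negative functions. We shall use that a linear group which preserves such a cone and fixes an interior point is bounded.

For $\lambda\in\mathfrak h^*$ write $F(\lambda)=\lambda\circ F$. Let
$$\Omega=\{\lambda\in\mathfrak h^*: F(\lambda)>0\text{ everywhere on }\mathcal P\}.$$
This is an open convex $G$-invariant cone. It contains the image of the evaluation map $\mu:N\to\mathfrak h^*$.

### 3.1. The transverse volume

**Proposition 3.1.** *The group $G$ is unimodular, and $W$ carries a $G$-invariant volume form $\tau$. In particular $F(\mu(y))^m/\tau$ is bounded on $\mathcal P\times N$.*

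*Proof.* Put $\chi=|\det\mathrm{Ad}|:G\to\mathbb R^+$. Let $\epsilon$ be the vertical volume element defined by $\theta$, so that $R_g^*\epsilon=\chi(g)^{-1}\epsilon$.

The values of $v=F^m$ span a finite-dimensional $G$-module $\mathcal V$ of functions on $N$, and $R_g^*v=g^{-1}\cdot v$. The formula $\|\ell\|=\int_{\mathcal P}|\ell(v)|\,\epsilon$ defines a norm on $\mathcal V^*$ with $\|\ell\circ g^{-1}\|=\chi(g)\|\ell\|$. Hence $\mathcal V$ has a Euclidean norm with $|g^{-1}\cdot\phi|=\chi(g)|\phi|$. Put
$$\tau=|v|,\qquad v_0(y)=\int_{\mathcal P}v(y)\,\epsilon>0 .$$
Then $R_g^*\tau=\chi(g)\tau$ and $v_0(gy)=\chi(g)v_0(y)$. It remains to prove that $\chi=1$.

The form $\Xi=v_0\tau$ descends to a positive transverse volume form on $Z$. It satisfies $d\Xi=\vartheta\wedge\Xi$, where $\vartheta=d\log v_0+\chi_*(\theta)$ descends to a $1$-form on $Z$ vanishing on $D_-$.

If $f$ is an interior point of $C$, then $e^{t\,\mathrm{ad}f}$ is bounded on $\mathfrak h$. It is also trivial on $\hat{\mathfrak g}/\mathfrak h$. So $\chi_*$ vanishes on $\mathfrak h$, and $d\vartheta=\chi_*(\Theta)=0$.

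Write $\vartheta=\eta+d\phi$ with $\eta$ harmonic. Then $J\eta$ is closed, and Stokes' theorem gives
$$0=\int_Zd\big(J\eta\wedge e^{-\phi}\Xi\wedge\omega^{n-1}\big)=\int_Z\eta\wedge J\eta\wedge e^{-\phi}\Xi\wedge\omega^{n-1}.$$
Hence $\eta$ vanishes on $D_+$. It is then pointwise orthogonal to $\vartheta$, so $\eta=0$. Thus $d\log v_0=d(\phi\circ p)$ on $N$, and $\log v_0$ is bounded. This forces $\chi=1$.

The last claim holds because the ratio descends to a continuous function on $Z$. ∎

### 3.2. The structure of $\mathfrak h$ and of $H$

By the Spindler–Neeb theorem ([Ne, Ch. VII–VIII], [NOe, Theorem 2.5]), a Lie algebra containing an invariant cone like $C$ has the form
$$\mathfrak h=(\mathfrak z\oplus V)\rtimes(\mathfrak c\oplus\mathfrak s)$$
stated in Theorem 1.1 (ii). Moreover the bracket $V\times V\to\mathfrak z$ is non-degenerate, and $\mathfrak h$ has a compactly embedded Cartan subalgebra $\mathfrak t=\mathfrak z\oplus\mathfrak t'$ with $\mathfrak t'\subset\mathfrak c\oplus\mathfrak s$ and $[\mathfrak t,V]=V$. Put
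$$\mathfrak n=V\oplus[V,V],\qquad\mathfrak r=\mathfrak n\rtimes\mathfrak s .$$
Both are $G$-invariant ideals, because $\mathfrak n=[\mathfrak h,\mathrm{rad}\,\mathfrak h]$ and $\mathfrak r/\mathfrak n$ is the non-compact semisimple part of $\mathfrak h/\mathfrak n$. The ideal $\mathfrak r$ is spanned by its ad-nilpotent elements, which we simply call nilpotent.

**Proposition 3.2.** *There is a point $y_0\in N$ fixed by $\mathfrak t$. If $V\neq0$, the orbit $\exp(\mathfrak n)y_0$ is a flat complex submanifold of positive dimension.*

*Proof.* On $\Omega$ consider
$$\Phi(\lambda)=-\int_{\mathcal P}\log\big(F(\lambda)^m/\tau\big)\,\tau\,\epsilon .$$
This function is $G$-invariant by Proposition 3.1. Its Hessian is positive definite, because $-\log\det$ is strictly convex and the values of $F$ span $\mathfrak h$.

As $N/G$ is compact, $\Phi\circ\mu$ attains its maximum at some point $y_0$. Put $f_0=-d\Phi_{\mu(y_0)}\in\mathfrak h$. For $\lambda\neq0$ in the dual cone of $C$,
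$$\lambda(f_0)=\int_{\mathcal P}\mathrm{tr}\big(F(\mu(y_0))^{-1}F(\lambda)\big)\,\tau\,\epsilon>0 .$$
So $f_0$ is an interior point of $C$, and is therefore elliptic. Moving $y_0$ by an inner automorphism, we may assume $f_0\in\mathfrak t$.

At the maximum we have $df_0=0$ and
$$\mathrm{Hess}\,f_0\ \ge\ \Phi''(d\mu,d\mu).$$
The linear part of $K_{f_0}$ at $y_0$ is $a=-J\circ\mathrm{Hess}\,f_0$. If $f\in\mathfrak h$ commutes with $f_0$, then $K_f(y_0)$ and $JK_f(y_0)$ lie in $\ker a$. The inequality gives $d\mu(JK_f)=0$, so $|K_f|^2=df(JK_f)=0$ at $y_0$. This proves the first claim.

It also shows that the tangent space $\mathfrak n\cdot y_0$ equals $a(\mathfrak n\cdot y_0)$. Since $\mathrm{Hess}\,f_0\ge0$, the restriction of $J$ to the image of $a$ is a polynomial in $a$. So the orbit is complex. The central algebra $[V,V]$ acts trivially on it, so it is homogeneous under an abelian group, hence flat. It is not a point, since non-zero elements of $V$ are not elliptic. ∎

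Let $H\subseteq G$ be the closure of the group generated by $\exp\mathfrak h$. Let $\mathfrak s=\mathfrak s_+\oplus\mathfrak s_-$ be the Cartan decomposition with $\mathfrak t\cap\mathfrak s\subset\mathfrak s_+$.

**Lemma 3.3.** (i) *A subset of $H$ whose image in $GL(\mathfrak r)$ is bounded is relatively compact. In particular $H$ is compact if and only if $\mathfrak r=0$.*

(ii) *Every element of a compact subgroup of $H$ has a fixed point in $N$.*

*Proof.* Let $U$ be the closure of the group generated by $\mathfrak z\oplus\mathfrak c\oplus\mathfrak s_+$. The centre of this algebra lies in $\mathfrak t$, so it fixes $y_0$. Hence $U$ is compact and connected, and each of its elements is conjugate into $\overline{\exp\mathfrak t}$.

Consider products $\exp(v)\exp(\xi)u$ with $v\in V$, $\xi\in\mathfrak s_-$ and $u\in U$. A bound on the action on $\mathfrak r/\mathfrak n$ bounds $\xi$. A bound on the action on $\mathfrak n$ then bounds $v$, by non-degeneracy. So these products form a closed set, which equals $H$, and (i) follows. The same argument shows that $U$ is a maximal compact subgroup. As these are all conjugate, (ii) follows. ∎

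## 4. Extending symmetries off a leaf

Let $\widetilde{\mathcal P}$ be the manifold of lifts to $\widetilde Z$ of elements of $\mathcal P$. Let $\mathfrak{sym}$ be the algebra of symmetries of $\widetilde Z$. The aim of this section is

**Theorem 4.1.** *For $p\in\widetilde{\mathcal P}$ there is a homomorphism $\sigma_p:\mathfrak r\to\mathfrak{sym}$ such that $\sigma_p(\xi)\circ p=\xi$ and $K_{\sigma_p(\xi)}$ is tangent to the leaf $p(N)$. It depends continuously on $p$, and $\sigma_{pg}=\sigma_p\circ\mathrm{Ad}_g$.*

### 4.1. Local symmetries at generic points

We recall the integrability theorem of Nomizu and Gromov ([No], [Gr, §1.6], see also [Pe]). Consider a Riemannian manifold with finitely many tensor fields. Let $\mathcal R$ be the set of iterated covariant derivatives of these fields and of the curvature. A *Killing generator* at a point is a pair $(u,a)$, consisting of a tangent vector and a skew endomorphism, such that $\nabla_uQ+a\cdot Q=0$ for all $Q\in\mathcal R$. The theorem states that each point of a dense open set has a neighbourhood on which every Killing generator is the $1$-jet of a Killing field preserving the tensor fields.

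**Lemma 4.2.** *A slice $T$ contains a dense open set of points, called regular, having a neighbourhood $T'$ with the following property. For every $x\in T'$ and every nilpotent $\xi\in\mathfrak r$ there is a symmetry $f$ over $T'$ with $f_x=\xi$, $X_f(x)=0$ and $dX_f(x)$ nilpotent.*

*Proof.* Equip $\mathcal P$ with the metric $\gamma=F(\cdot,J\cdot)(y_0)+|\theta|^2$ and the tensor fields $\theta,F,J$. Pull this structure back by right translation by $\exp t\xi$. Then $\theta$ and $F$ are replaced by $e^{-t\,\mathrm{ad}\xi}\theta$ and $e^{-t\,\mathrm{ad}\xi}F$, so the new metric $\gamma_t$ is polynomial in $t$.

The ratio of the volume forms of $\gamma_t$ and $\gamma$ is polynomial in $t$. It is bounded by Proposition 3.1, hence constant. So $\gamma_t^{-1}$ is polynomial in $t$, and so are all the tensors in the set $\mathcal R_t$ attached to the new structure.

Let $\iota$ be a complete contraction of tensors from $\mathcal R$. Then $\iota(p\exp t\xi)$ is polynomial in $t$. It is bounded because $\mathcal P$ is compact, so it is constant.

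Complete contractions separate the orbits of the orthogonal group. So, in a parallel frame along $p\exp t\xi$, any finite part of $\mathcal R$ stays in one orbit. Differentiate at $t=0$. The admissible endomorphisms form a decreasing sequence of non-empty affine spaces, so there is a Killing generator $(\xi_{\mathcal P}(p),a)$ at every $p$.

On the dense open set above, this generator integrates to a vector field $\hat K$ preserving $\theta$, $F$ and $J$. Such a field commutes with $\mathfrak g$, so it induces a holomorphic Killing field on a tube, preserving the foliation. The potential $f$ of this field can be normalised so that $f_x=\xi$, and $X_f(x)=0$.

Put $b=dX_f(x)$. The flow of $\hat K$, followed by right translation by $\exp(-t\xi)$, fixes $p$ with differential $e^{tb}\oplus e^{t\,\mathrm{ad}\xi}$. It carries $\gamma$ and $\mathcal R$ at $p$ to $\gamma_t$ and $\mathcal R_t$, which are polynomial in $t$. Hence the semisimple part $b_s$ of $b$ annihilates $\gamma$ and $\mathcal R$ at $p$, and therefore defines a Killing generator with $u=0$. Subtracting the corresponding symmetry from $f$ makes $b$ nilpotent. ∎

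### 4.2. The linear parts

By (2.4), the linear part $\rho=dX_f(x)$ in Lemma 4.2 solves
$$F(\rho X,Y)+F(X,\rho Y)=[\xi,F(X,Y)],\qquad\rho\in\mathfrak{gl}_{\mathbb C}(W_p). \tag{4.1}$$
Let $\mathfrak u_p$ be the space of solutions of (4.1) with $\xi=0$. Adjoints are taken with respect to $F(\cdot,J\cdot)(y_0)$, so the elements of $\mathfrak u_p$ are skew.

**Lemma 4.3.** (i) *For every $p\in\mathcal P$ and nilpotent $\xi\in\mathfrak r$, equation* (4.1) *has a unique nilpotent solution $\rho_p(\xi)$, and it commutes with $\mathfrak u_p$.*

(ii) *These solutions extend to a representation $\rho_p$ of $\mathfrak r$, continuous in $p$.*

(iii) *$\rho_p|_{\mathfrak s}$ is smooth in $p$.*

(iv) *For $w,w'\in\mathfrak n$ we have $\rho(w')\rho(w)=0$, and both $\rho(w)+\rho(w)^*$ and $\rho(w)^*\rho(w)$ are smooth.*

*Proof.* (i), (ii) A solution $\rho$ normalises $\mathfrak u_p$ and preserves the definite trace form on it. If $\rho$ is nilpotent, it therefore commutes with $\mathfrak u_p$ and is trace-orthogonal to it. The difference of two nilpotent solutions is then nilpotent and skew, so it is zero.

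At a regular point, consider the algebra of local symmetries with $X_f(x)=0$ and $f_x\in\mathfrak r$. It maps onto $\mathfrak r$, and the trace form of the linear parts is definite on the kernel. The orthogonal complement of the kernel is an ideal isomorphic to $\mathfrak r$, which contains the symmetries of Lemma 4.2. This gives the representation at regular points.

By (4.1), the sum $\rho+\rho^*$ is a smooth function of $p$. A nilpotent $\rho$ satisfies $2|\rho|^2=|\rho+\rho^*|^2$, so $\rho$ is bounded. Existence and continuity at all points now follow from density and uniqueness.

(iii) Locally the representations $\rho_p|_{\mathfrak s}$ lie in one conjugacy class. The pairs $(\rho,F)$ satisfying (4.1), with $\rho$ in this class and $F$ positive at $y_0$, form a manifold.

The projection of this manifold to $F$ is an immersion. Indeed, a tangent vector $(\dot\rho,0)$ has $\dot\rho(\mathfrak s)\subseteq\mathfrak u_p$. As $\mathfrak u_p$ commutes with $\rho(\mathfrak s)$, we get $\dot\rho([\mathfrak s,\mathfrak s])=0$. A continuous lift of a smooth map through an immersion is smooth.

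(iv) Since $(\mathrm{ad}\,w)^3=0$, the function $|e^{t\rho(w)}X|^2$ has degree at most $2$ in $t$. Hence $\rho(w)^2=0$ and
$$2F(\rho(w)X,\rho(w)Y)=[w,[w,F(X,Y)]]\in\mathfrak z .$$
So $\rho(w)^*\rho(w)$ is smooth. Applying the same identity to $w'$ and the vectors $\rho(w)X$, $J\rho(w)X$ gives $\rho(w')\rho(w)X=0$. ∎

### 4.3. Continuation

Over a slice $T$ put $\sigma_x(\xi)=(\xi,0,\rho_x(\xi))\in\mathcal T_x$. At regular points these are jets of symmetries. We show that $\sigma(\mathfrak r)$ lies in a flat parallel subbundle of $\mathcal T$.

We shall use the following remark. Take a family of smooth sections of $\mathcal T$ with values in $\sigma(\mathfrak r)$, and let $\mathcal E_x$ be the span at $x$ of all their iterated covariant derivatives. The curvature of $D$ annihilates $\mathcal E_x$ at regular points, hence at all points. So $\mathcal E$ is a flat parallel subbundle over the open set where $\dim\mathcal E_x$ is maximal.

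**Proposition 4.4.** *There is a flat parallel subbundle $\mathcal E^{\mathfrak n}\subseteq\mathcal T$ over $T$ containing $\sigma(\mathfrak n)$. Its space of parallel sections is spanned by the spaces $\sigma_x(\mathfrak n)$, for $x$ in any given open set.*

*Proof.* Assume $\mathfrak n\ne0$ and let $(w_j)$ be a basis of $\mathfrak n$.

*Step 1: smooth sections.* The endomorphism $E=\sum\rho(w_j)^*\rho(w_j)$ is smooth. Let $r$ be its maximal rank on $T$, and let $\psi$ be the $r$-th elementary symmetric function of its eigenvalues. Let $\Pi$ be the orthogonal projection onto the image of $E$.

By Lemma 4.3 (iv) we have $\rho(w)=(\rho(w)+\rho(w)^*)\Pi$. By Cayley–Hamilton, $\psi\Pi$ is a polynomial in the entries of $E$. So the sections $\psi\sigma(w_j)$ are smooth.

Define $\mathcal E$ from these sections, and let $O$ be a component of the set where $\dim\mathcal E_x$ is maximal. The set $\{\psi\neq0\}$ is dense in $O$, so $\sigma(\mathfrak n)\subseteq\mathcal E$ over $O$. On a ball in $O$, the space $\mathfrak e$ of parallel sections of $\mathcal E$ is spanned by the $\sigma_x(\mathfrak n)$, for $x$ in any open subset.

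*Step 2: holomorphic data.* By (2.1), the operator
$$\bar\partial(X,\phi)=(\bar\partial X,\ \nabla^{0,1}\phi-X\lrcorner\,F)$$
is a holomorphic structure on $T^{1,0}T\oplus(\hat{\mathfrak g}/\mathfrak n)^{\mathbb C}$. Fix a holomorphic trivialisation of this bundle. By (2.2), each symmetry $f$ gives a holomorphic section $(X_f^{1,0},f\bmod\mathfrak n)$. Its components, together with the entries of $dX_f$, define a holomorphic section $s$ of $\mathcal E^*\otimes\mathbb C^k$ over $O$, for some $k$.

The space $\sigma_x(\mathfrak n)$ can be recovered from $s(x)$ by linear algebra. By Lemma 4.3, it is the radical of the form $\mathrm{Re}\,\mathrm{tr}(dX_f\,dX_{f'})$ on
$$\{f\in\mathfrak e: X_f(x)=0,\ f_x\in\mathfrak n\}.$$
By Cramer's rule there are therefore finitely many maps $q_i$ from the ball to $\mathfrak e$, polynomial in the entries of $s$ and $\bar s$, which span $\sigma_x(\mathfrak n)$ for generic $x$. Their degrees are bounded in terms of the dimensions. By continuity, $q_i(x)\in\sigma_x(\mathfrak n)$ for all $x$ in the ball.

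Fix an integer $\nu$, large in terms of the dimensions. The monomials of degree at most $\nu$ in the entries of $s$ form a holomorphic section $\mathbf s$ of a flat bundle $\mathcal L$ over $O$. Let $e$ be the dimension of the span of its values in a local parallel frame. Choose multi-indices such that the Wronskian
$$\mathbf w=\partial^{\alpha_1}\mathbf s\wedge\dots\wedge\partial^{\alpha_e}\mathbf s$$
is not identically zero. It is a holomorphic section of $\Lambda^e\mathcal L$.

*Step 3: the Wronskian vanishes at the boundary.* Let $\Delta\subseteq O$ be a ball, and let $x_1\in T\cap\partial\Delta$ be a point not in $O$. Parallel sections over $\Delta$ extend smoothly to $\overline\Delta$, and so do $s$, $q_i$ and $\mathbf w$. We claim that $\mathbf w(x_1)=0$.

Suppose not. Then the Taylor coefficients of $\mathbf s$ at $x_1$ span the same space as its values. A polynomial of degree at most $\nu$ in $s,\bar s$ is a sesquilinear form in $\mathbf s$. Hence:

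$(*)$ *if such a polynomial vanishes to infinite order at $x_1$, then it vanishes on $\Delta$.*

Write $q_i=\sum_j c_{ij}\sigma(w_j)$. The $c_{ij}$ are the coordinates of the $\hat{\mathfrak g}$-component of $q_i$, so they are smooth on $\overline\Delta$.

Let $\mathbf A$ be the matrix obtained by stacking the linear parts $\sum_jc_{ij}\rho(w_j)$ of the $q_i$. It is polynomial in $s,\bar s$ and has generic rank $r$. Moreover $\mathbf A^*\mathbf A\le cE$ for a constant $c$, so $|\Lambda^r\mathbf A|^2\le c'\psi$. By $(*)$, the function $\psi$ does not vanish to infinite order at $x_1$.

Since $x_1\notin O$, the Taylor coefficients at $x_1$ of the maps $\psi\sigma(w_j):\overline\Delta\to\mathfrak e$ span a proper subspace. Let $\phi\in\mathfrak e^*$ be a non-zero form annihilating it. Then $\psi\,\phi(q_i)$ vanishes to infinite order at $x_1$, hence so does $\phi(q_i)$. By $(*)$ we get $\phi(q_i)=0$ on $\Delta$. So $\phi$ annihilates all the $\sigma_x(\mathfrak n)$, which span $\mathfrak e$. This contradiction proves the claim.

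*Step 4: conclusion.* Give $\mathcal L$ the metric induced by a smooth metric on $\mathcal T$. Since $D$ is smooth on $\overline T$, the curvature of this metric and the derivative of $\mathbf w$ are bounded on $O$. Apply Step 3 to the largest ball in $O$ centred at $x$. This gives $|\mathbf w(x)|\le c\,\mathrm{dist}(x,T\setminus O)$ near $T\cap\partial O$.

Therefore, for $c$ large, the function $\log|\mathbf w|+c|x|^2$, extended by $-\infty$ outside $O$, is plurisubharmonic on $T$. So the closed set $T\setminus O$ is pluripolar, and has zero $(2m-1)$-dimensional Hausdorff measure.

Almost every segment thus lies in $O$. Hence $\mathcal E$ is locally Lipschitz, and it extends continuously to $T$. The extension is parallel along almost all segments, so along all of them. By continuity it is flat and contains $\sigma(\mathfrak n)$. ∎

*Proof of Theorem 4.1.* Let $\mathcal E_x$ now be spanned by $\mathcal E^{\mathfrak n}_x$ and by the iterated derivatives of the smooth sections $\sigma(\xi)$, for $\xi\in\mathfrak s$. Over the set $O$ where its dimension is maximal, it is a flat parallel subbundle.

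Suppose $O\neq T$. Take a ball $\Delta\subseteq O$ with a boundary point $x_1\in T\setminus O$. Let $\mathfrak e\supseteq\mathfrak e^{\mathfrak n}$ be the spaces of parallel sections of $\mathcal E$ and $\mathcal E^{\mathfrak n}$ over $\Delta$.

By uniqueness in Lemma 4.3, the local flow of a symmetry $f$ permutes the spaces $\sigma_x(\mathfrak r)$, and also the spaces $\sigma_x(\mathfrak n)$. So $\mathfrak e$ is a Lie algebra and $\mathfrak e^{\mathfrak n}$ is an ideal. Differentiating the flow gives, for $f\in\mathfrak e$ and $\xi\in\mathfrak s$,
$$[f,\sigma_x(\xi)]\equiv(\partial_{X_f}\sigma)_x(\xi)+\sigma_x(\xi')\pmod{\mathfrak e^{\mathfrak n}},$$
where $\xi'\in\mathfrak s$ depends smoothly on $x\in\overline\Delta$.

Let $\mathfrak e'$ be the span of $\mathfrak e^{\mathfrak n}$ and of the Taylor coefficients of $\sigma|_{\mathfrak s}$ at $x_1$. The last formula shows that $\mathfrak e'$ is an ideal. The homomorphisms $\sigma_x:\mathfrak s\to\mathfrak e/\mathfrak e'$ form a continuous family which vanishes at $x_1$. Homomorphisms of a semisimple algebra are rigid, so they all vanish. Thus $\mathfrak e'=\mathfrak e$, which means $x_1\in O$, a contradiction.

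So over every slice the $\sigma_x(\mathfrak r)$ span a space of symmetries, and this space does not change when the slice shrinks. These spaces form a local system on $Z$, which is constant on $\widetilde Z$. Continuity and equivariance of $\sigma$ follow from Lemma 4.3. ∎

## 5. Global characterisations

### 5.1. The fibration

*Proof of Theorem 1.1.* Parts (ii) and (iii) follow from Subsection 3.2 and Theorem 4.1. We prove (i).

The form $\theta$ is a connection on the principal $G$-bundle $\widetilde{\mathcal P}\times N\to\widetilde Z$, and its curvature takes values in the image of $\mathfrak h$. Since $\widetilde Z$ is simply connected, the Ambrose–Singer theorem reduces the bundle and the connection to $H$. The directions along $N$ are horizontal, so the reduction has the form $P\times N$. Thus $\widetilde Z=P\times_HN$.

The action of $H$ on $P$ is proper. Indeed, suppose $p_k$ and $p_kh_k$ converge. The maps $\sigma_p$ are injective and $\sigma_{p_kh_k}=\sigma_{p_k}\circ\mathrm{Ad}_{h_k}$, so $\mathrm{Ad}_{h_k}|_{\mathfrak r}$ is bounded. Lemma 3.3 (i) then applies.

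The stabiliser of $p\in P$ is therefore compact. It consists of deck transformations of the covering $p$, so it acts freely on $N$. By Lemma 3.3 (ii) it is trivial.

Hence $M=P/H$ is a complex manifold, and $\widetilde Z\to M$ is a Weinstein bundle whose fibres are the leaves. ∎

### 5.2. Flat directions

*Proof of Theorem 1.4.* Part (i) is contained in Proposition 3.2.

(ii) Let $f=\sigma_p(w)$ with $w\in\mathfrak n$, and let $x$ be the corresponding leaf. For $f'\in\mathfrak{sym}$ put $u=[f,[f,f']]$. By (2.3) and Lemma 4.3 (iv),
$$X_u(x)=\rho(w)^2X_{f'}(x)=0,\qquad u_x=[w,[w,f'_x]]\in[V,V].$$
So $K_u$ vanishes at $p(y_0)$, and $\mathrm{ad}\,u$ is semisimple on $\mathfrak{sym}$.

The symmetry $u-\sigma_p(u_x)$ vanishes on the leaf and has linear part in $\mathfrak u_p$. It therefore commutes with $f$, as does $\sigma_p(u_x)$. Hence $(\mathrm{ad}f)^3=0$.

By the Jacobson–Morozov theorem, the image of $f$ modulo the radical equals the image of $u$ for a suitable $f'$. This image is then both nilpotent and semisimple, so it is zero. Thus $f$ is an ad-nilpotent element of the radical, and it lies in the nilradical.

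(iii) Let $\mathcal G$ be the identity component of the group of holomorphic isometries of $\widetilde Z$ preserving the foliation. Then $\pi_1(Z)\cap\mathcal G$ is a cocompact lattice in $\mathcal G$. By (ii), the amenable radical $R$ of $\mathcal G$ contains $\exp\sigma_p(V)$, so it is not compact.

A lattice in a connected Lie group meets the amenable radical in a lattice [GS, Lemma 2.1]. Hence $\pi_1(Z)\cap R$ is infinite. It is amenable, and it is normal in $\pi_1(Z)$. ∎

### 5.3. The reductive case

Assume $V=0$. If $\mathfrak s=0$ then $H$ is compact, and Theorem 1.3 holds with $A$ trivial. Otherwise fix $p\in P$ over $x\in M$, and identify $\mathfrak s$ with $\sigma_p(\mathfrak s)$.

Let $\mathfrak s'$ be a simple ideal of $\mathfrak s$, with adjoint group $S'$ and maximal compact subgroup $U'$. Let $F'$ be the $\mathfrak s'$-component of $F$, and put $W'=\rho(\mathfrak s')W_p$. By averaging, choose a $U'$-invariant $\lambda\in\Omega$. Its restriction to $\mathfrak s'$ is non-zero, since otherwise $S'$ would fix an interior point of the dual cone of $C$.

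**Lemma 5.1.** (i) *$W'\neq0$, and $W'$ contains no copy of the adjoint representation.*

(ii) *$\lambda(F'(X,JX))>0$ for all non-zero $X\in W'$.*

(iii) *The other simple ideals of $\mathfrak s$ act trivially on $W'$.*

*Proof.* (i) The type of the representation is constant on $\mathcal P$. If it were trivial, (4.1) would give $F'\equiv0$, contrary to the definition of $\mathfrak h$.

Let $\xi\in\mathfrak s'$ be hyperbolic and let $\rho(\xi)X=tX$ with $X\ne0$. By (4.1), the non-zero element $F(X,JX)$ has eigenvalue $2t$. So the top eigenvalue of $\xi$ on $W'$ is at most half of its top eigenvalue on $\mathfrak s'$.

(ii) Let $\zeta$ span the centre of the Lie algebra of $U'$. Write $f\in C$ as $f'+f''$, where $f'\in\mathfrak s'$ and $f''$ commutes with $\mathfrak s'$. Averaging over $U'$ gives $t\zeta+f''\in C$, with $t\lambda(\zeta)=\lambda(f')$. Hence $t\lambda(\mathrm{Ad}_g\zeta)\ge-\lambda(f'')$ for all $g\in S'$. The ratio $\lambda(\mathrm{Ad}_g\zeta)/\lambda(\zeta)$ is unbounded above, so $\lambda(f')\ge0$.

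If $\lambda(f')=0$, then $t=0$. The non-negative function $u\mapsto\lambda(\mathrm{Ad}_{gu}f')$ on $U'$ then has mean zero for each $g$. So it vanishes, and $f'=0$.

Thus $\lambda\circ F'$ is semi-positive with kernel $\{X:F'(X,JX)=0\}$. This kernel is $\mathfrak s'$-invariant. On it $\rho(\mathfrak s')$ preserves $F$, so it acts unitarily, hence trivially. The kernel therefore meets $W'$ only in $0$.

(iii) These ideals preserve $W'$ and the definite form in (ii). ∎

Differentiate the identity $X_{\sigma_x(\xi)}(x)=0$ with respect to $x$. This shows that every vector in $W'$ equals $X_f(x)$ for some $f\in\mathfrak{sym}$.

Now $\mathfrak s'$ acts trivially on $\mathfrak u_p$, and $[\mathfrak s',\hat{\mathfrak g}]=\mathfrak s'$. So, as an $\mathfrak s'$-module, $\mathfrak{sym}$ is the direct sum of $\mathfrak s'$, of the centraliser of $\mathfrak s'$, and of a submodule $\mathfrak w$ which $f\mapsto X_f(x)$ identifies with $W'$.

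The map $f\mapsto f_x$ is $\mathfrak s'$-equivariant. By Lemma 5.1 (i) and (2.3), for $f,f'\in\mathfrak w$ we get
$$f_x=0,\qquad[f,f']_x=F(X_f,X_{f'}),\qquad[f,f']_{\mathfrak s'}=F'(X_f,X_{f'}). \tag{5.1}$$

Let $\mathfrak a'=\mathfrak s'+\mathfrak w+[\mathfrak w,\mathfrak w]$ be the ideal generated by $\mathfrak s'$. Write $\mathfrak a'=\mathfrak s'\oplus\mathfrak w\oplus\mathfrak a_0$, with $\mathfrak a_0$ centralising $\mathfrak s'$.

**Lemma 5.2.** *The ideal $\mathfrak a'$ is simple and independent of $p$. Different simple ideals of $\mathfrak s$ give different ideals $\mathfrak a'$.*

*Proof.* By (5.1) and Lemma 5.1 (ii), an ideal of $\mathfrak{sym}$ which meets $\mathfrak w$ non-trivially contains $\mathfrak s'$. So every ideal either contains $\mathfrak s'$ or commutes with it.

In particular the radical commutes with $\mathfrak s'$, hence with $\mathfrak a'$. As $\mathfrak a'$ is perfect, it is semisimple, and the same dichotomy shows that it is simple. There are finitely many such ideals, so $\mathfrak a'$ is constant on the connected manifold $P$. The last claim follows from Lemma 5.1 (iii). ∎

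Let $B$ be the Killing form of $\mathfrak a'$. Split $\mathfrak w^{\mathbb C}=\mathfrak w^+\oplus\mathfrak w^-$ into the parts of type $(1,0)$ and $(0,1)$ for $J$. Let $\mathfrak p_0\subseteq\mathfrak a_0^{\mathbb C}$ be the stabiliser of $\mathfrak w^-$, and put
$$\mathfrak p=\mathfrak s'^{\mathbb C}\oplus\mathfrak w^-\oplus\mathfrak p_0,\qquad\mathfrak q=\{f\in\mathfrak a'^{\mathbb C}:X_f^{1,0}(x)=0\}.$$

**Proposition 5.3.** *The algebra $\mathfrak a'$ is of Hermitian type. The subspace $\mathfrak p$ is a parabolic subalgebra with nilradical $\mathfrak w^-+[\mathfrak w^-,\mathfrak w^-]$, and its orbit is a flag domain $\mathbb D_\Sigma$, where $\Sigma$ is the diagram of $\mathfrak s'$. Moreover $\mathfrak p_0\cap\mathfrak a_0$ is a maximal compact subalgebra of $\mathfrak a_0$.*

*Proof.* The subalgebra $\mathfrak q$ contains $\mathfrak s'$ and meets $\mathfrak w^{\mathbb C}$ in $\mathfrak w^-$. Hence $\mathfrak q\subseteq\mathfrak p$, and $\mathfrak p=\mathfrak q+\mathfrak p_0$ is a subalgebra.

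Since $F'$ is of type $(1,1)$, (5.1) gives $B(\mathfrak w^-,[\mathfrak s',\mathfrak w^-])=0$. So $\mathfrak w^-$ is maximal isotropic in $\mathfrak w^{\mathbb C}$. It follows that $\mathfrak p_0$ is the annihilator of $[\mathfrak w^-,\mathfrak w^-]$ in $\mathfrak a_0^{\mathbb C}$, and therefore
$$\mathfrak p^\perp=\mathfrak w^-+[\mathfrak w^-,\mathfrak w^-]\subseteq\mathfrak p .$$
By Cartan's criterion, $\mathfrak p^\perp$ is a solvable ideal of $\mathfrak p$. It equals $[\mathfrak p,\mathfrak p^\perp]$, so it consists of nilpotent elements. It thus lies in the nilradical of a Borel subalgebra, and $\mathfrak p$ contains this Borel subalgebra. So $\mathfrak p$ is parabolic.

The algebra $\mathfrak c_0=\mathfrak p_0\cap\mathfrak a_0$ acts faithfully on $\mathfrak w$, preserving $J$ and $F'$. It is compactly embedded by Lemma 5.1 (ii). So $B$ is non-degenerate on $\mathfrak l'=\mathfrak p\cap\mathfrak a'=\mathfrak s'\oplus\mathfrak c_0$. Hence $\mathfrak l'^{\mathbb C}$ is a Levi factor of $\mathfrak p$, and the orbit of $\mathfrak p$ is open.

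Choose a compact Cartan subalgebra in $\mathfrak l'$, adapted to $U'$. Normalise $\zeta$ by $\lambda|_{\mathfrak s'}=B(\zeta,\cdot)$, and put $\langle\delta\rangle=-i\delta(\zeta)\in\mathbb R$ for each root $\delta$. For a root vector $E_\delta\in\mathfrak w^+$, Lemma 5.1 (ii) and (5.1) read
$$0<-iB(\zeta,[E_\delta,\bar E_\delta])=\langle\delta\rangle\,B(E_\delta,\bar E_\delta).$$
Consequently:

$(\dagger)$ *a root $\delta$ of $\mathfrak w^+$ is non-compact if $\langle\delta\rangle>0$ and compact if $\langle\delta\rangle<0$, and $\langle\delta\rangle\ne0$.*

Order the roots of $\mathfrak s'$ so that the positive non-compact ones have $\langle\delta\rangle>0$. Then $\mathfrak s'$ has one non-compact simple root $\alpha_0$. Order the roots of $\mathfrak c_0$ arbitrarily, and declare the roots of $\mathfrak w^++[\mathfrak w^+,\mathfrak w^+]$ positive.

A simple root outside $\mathfrak l'$ is not a sum of two positive roots, so it belongs to $\mathfrak w^+$. It is the lowest weight of a non-trivial $\mathfrak s'$-module. So it is adjacent to $\Sigma$ and has $\langle\delta\rangle<0$, and it is compact by $(\dagger)$. Thus $\alpha_0$ is the only non-compact simple root of $\mathfrak a'$, and the simple roots of $\mathfrak c_0$ are exactly those outside $\Sigma$ and not adjacent to it.

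Suppose $\alpha_0$ has coefficient at least $2$ in some root, and let $\delta$ be such a root of least height. Then the coefficient is $2$ and $\delta-\alpha_0$ is a root. So $\delta$ is compact and $\delta-\alpha_0$ is non-compact. The root $\delta$ does not belong to $\mathfrak s'$, which is Hermitian, nor to $\mathfrak a_0$, which commutes with $\mathfrak s'$. So both roots belong to $\mathfrak w^+$. Then $(\dagger)$ gives $\langle\delta\rangle<0<\langle\delta-\alpha_0\rangle$, which is absurd. Hence $\mathfrak a'$ is of Hermitian type.

Finally, a positive root of $\mathfrak a_0$ outside $\mathfrak c_0$ is a sum $\delta+\delta'$ of roots of $\mathfrak w^+$ with $\langle\delta\rangle=-\langle\delta'\rangle$. It is non-compact by $(\dagger)$. So $\mathfrak c_0$ is maximal compact in $\mathfrak a_0$. ∎

*Proof of Theorem 1.3.* Let $\mathfrak a$ be the sum of the ideals $\mathfrak a'$. The simply connected group $A$ with Lie algebra $\mathfrak a$ acts on $\widetilde Z$ and on $M$.

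For each factor, the subspaces $\mathfrak s'_x$ and $\mathfrak w^-_x$ depend smoothly on $x\in M$, and the $\mathfrak s'_x$ are all conjugate. By the last claim of Proposition 5.3, $\dim\mathfrak p_x^\perp$ is constant. So $\mathfrak p_x$ depends smoothly on $x$, and it stays in one open orbit. We obtain an $A$-equivariant map
$$\varpi:M\to A/L$$
onto a product of flag domains $\mathbb D_\Sigma$.

We show that $\varpi$ is holomorphic. Near $x_0$ write $\mathfrak p_x=\mathrm{Ad}_{a(x)}\mathfrak p$ with $a(x_0)=1$. Let $c\in\mathfrak a'^{\mathbb C}$ be the derivative of $a$ at $x_0$ along a vector of type $(0,1)$. For $f\in\mathfrak s'^{\mathbb C}+\mathfrak w^-$, the field $X^{1,0}_{\mathrm{Ad}_{a(x)}f}$ vanishes at $x$. The fields $X_f^{1,0}$ are holomorphic, so differentiating gives $[c,f]\in\mathfrak q\subseteq\mathfrak p$. Taking $f\in\mathfrak s'$ shows that $c$ has no component in $\mathfrak w^+$. Taking $f\in\mathfrak w^-$ then shows that its $\mathfrak a_0$-component lies in $\mathfrak p_0$. So $c\in\mathfrak p$, as required.

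Let $Y\subseteq\widetilde Z$ be the fibre over the base point of $A/L$. It is a complex submanifold and a union of leaves, and $\widetilde Z=A\times_LY$. It is connected because $L$ is.

Let $\mathfrak m=\mathfrak l^\perp$, so that $\mathfrak m^{\mathbb C}$ is the sum of the spaces $\mathfrak p^\perp\oplus\overline{\mathfrak p^\perp}$. By (5.1), the potentials in $\mathfrak w^-+[\mathfrak w^-,\mathfrak w^-]$ vanish on every leaf in $Y$. So all potentials in $\mathfrak m$ vanish on $Y$. Hence $\mathfrak m\cdot Y$ is orthogonal to $Y$, and along $Y$
$$\omega(K_f,K_{f'})=[f,f']_{\mathfrak l}\qquad\text{for }f,f'\in\mathfrak m .$$
This proves (iv).

The algebra $\sigma_p(\mathfrak s)$ is the same for all leaves in $Y$, being the non-compact semisimple part of $\mathfrak l$. It is tangent to all these leaves, which proves (iii).

By (2.2), the elements of this algebra are $\nabla$-parallel along $Y$. Fix $p_0\in P$ over $Y$ and put
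$$P_0=\{p\in P|_Y:\sigma_p=\sigma_{p_0}\}.$$
This subbundle is preserved by the connection. Its structure group is $U_0=\ker(\mathrm{Ad}:H\to GL(\mathfrak s))$, which is compact by Lemma 3.3. This proves (ii).

Conversely, take data as in the theorem. The leaves are totally geodesic in $Y$, and $Y$ is totally geodesic in $A\times_LY$. The leaves are the fibres of the holomorphic map $A\times_LY\to A\times_L(P_0/U_0)$. So they form a TGH foliation. ∎

## 6. Examples and applications

### 6.1. The three families

**Example 6.1.** Let $E$ be a Hermitian holomorphic vector bundle over a compact Kähler manifold $M$. Then $\mathbb P(E)$ is a Weinstein bundle for the Chern connection and a sufficiently large multiple of $\omega_M$. The fibres form a TGH foliation, which is in general not conformal.

**Example 6.2.** Every $\mathbb D_\Sigma$ occurs. Let $U_A\subset A$ be the connected subgroup given by the compact roots. Then $A/(L\cap U_A)$ is a holomorphic flag bundle over the bounded symmetric domain $A/U_A$. It has invariant Kähler metrics and compact smooth quotients [Bo].

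An invariant Kähler form is given by $\lambda([\cdot,\cdot])$, with $\lambda$ vanishing on $\mathfrak m$. So this is the case $Y=N=S/(S\cap U_A)$ of Theorem 1.3. For $\Sigma=\{\alpha_0\}$ we obtain the bundle of minimal discs with its tautological foliation.

**Example 6.3.** Let $M$ be compact Kähler and let $\phi:M\to\mathrm{Gr}_k(\mathbb C^d)$ be a non-constant holomorphic map. Give $(\mathbb C^d/\Lambda)\times M$ a product metric. The affine subspaces $(a+\phi(x))\times\{x\}$ form a TGH foliation.

Basic horizontal fields grow linearly along the leaves. So $\mathfrak h$ contains quadratic potentials and, being an ideal, also linear ones. Thus $V\neq0$.

Whenever $\mathfrak r\neq0$, equation (4.1) forces $\rho\ne0$ somewhere. Some basic field is then unbounded along a leaf. So the foliations in Examples 6.2 and 6.3 are not Riemannian for any metric.

### 6.2. Proofs of the corollaries

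*Proof of Corollary 1.2.* If $\widetilde Z$ is compact, so is the fibre $N$, and hence so is $H$.

If $\mathcal F$ is conformal, the forms $F(\mu(y))$ are all proportional at each $p$. By (4.1), for nilpotent $\xi$ the maps $e^{t\rho(\xi)}$ are then conformal. They are also unipotent, so $\rho=0$. By (4.1) again, $\mathfrak r$ is central in $\mathfrak h$. Hence $\mathfrak r=0$ and $H$ is compact. ∎

*Proof of Corollary 1.5.* If $H$ is trivial, then $F$ takes constant values and $\widetilde Z$ is a Riemannian product.

Suppose $H$ is compact and non-trivial. If $N$ were non-compact, $H$ would be a circle with a single fixed point. This point would be fixed by $G$, contradicting the compactness of $N/G$. So $N=\mathbb P^1$. Then $G$ is compact and acts freely on $\mathcal P$, which gives (ii).

If $V\neq0$, the leaves are flat by Theorem 1.4.

In the remaining case $\mathfrak s=\mathfrak{sl}_2(\mathbb R)$ and $N$ is the hyperbolic plane, so $\Sigma=\{\alpha_0\}$. The group $U_0$ commutes with $\mathfrak s$, so it acts trivially on $N$. Hence $Y=N\times M_0$, where $S$ acts on the first factor and the rest of $L$ on the second.

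The projection $Y\to N$ induces a holomorphic fibre bundle
$$\widetilde Z\to A\times_LN=A/(L\cap U_A),$$
in which $\mathcal F$ is horizontal. In Proposition 5.3 we may take $\lambda=\mu(y)$, where $y\in N$ is the point fixed by $U'$. The root space of $\alpha_0$ is then $T_y^{1,0}N$. So the base carries the complex structure given by the positive roots, and it is the bundle of minimal discs of Example 6.2.

This bundle has dimension at least $3$, with equality only for the ball $\mathbb B^2$. In that case it is $\mathbb P(T\mathbb B^2)$. ∎
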